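\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath, amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\mbf}{\mathbf}
\newcommand{\ra}{\rightarrow}
\newcommand{\z}{\zeta}
\newcommand{\pa}{\partial}
\newcommand{\ov}{\overline}
\newcommand{\ep}{\epsilon}
\newcommand{\no}{\noindent}
\newcommand{\La}{\Lambda}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\nab}{\nabla}
\newcommand{\om}{\omega}
\newcommand{\cH}{\mathcal H}

\begin{document}
\title{A remark on the boundary behaviour of the Robin function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D$ be a bounded regular domain in $\mbf C^n$, $n > 1$, and $\La$ its Robin function. D. Borah and K. Verma found the asymptotics of all derivatives of $\La$ at a $C^2$-smooth boundary point. This note gives a short proof of their theorem. The pole of the Green function is reflected in the hyperplane on which the first order Taylor polynomial of the defining function vanishes, after which one application of the maximum principle and the interior estimates for harmonic functions suffice. The same argument gives a rate of convergence.
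\end{abstract}

\maketitle

\section{Introduction}

\no Let $D \subset \mbf C^n \approx \mbf R^{2n}$, $n > 1$, be a bounded domain that is regular for the Dirichlet problem. For $p \in D$, let $H(\cdot, p)$ be the function that is continuous on $\ov D$, harmonic on $D$ and satisfies
\begin{equation}\label{bv}
H(\z, p) = -|\z - p|^{-2n+2}, \qquad \z \in \pa D.
\end{equation}
The Green function of $D$ is $G(z, p) = |z - p|^{-2n+2} + H(z, p)$, and the Robin function is $\La(p) = H(p, p)$. Yamaguchi \cite{Y} showed that $-\La$ is a positive real analytic exhaustion of $D$. When $D$ is smoothly bounded and pseudoconvex, Levenberg and Yamaguchi \cite{LY} proved that $\log(-\La)$ is the potential of a K\"ahler metric, called the $\La$-metric. The study of this metric near $\pa D$ begins with the growth of the derivatives of $\La$.

\medskip

Write $x \cdot y$ for the euclidean inner product on $\mbf R^{2n}$ and $\nab$ for the \emph{real} gradient, so that $\nab \psi(p) \cdot x = 2 \Re \sum_{\al} x_{\al}\, \pa \psi / \pa z_{\al}(p)$ for a real valued function $\psi$. Wherever $\nab \psi(p) \ne 0$, set
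\begin{equation}\label{star}
p^* = p - \frac{2 \psi(p)}{|\nab \psi(p)|^2} \, \nab \psi(p).
\end{equation}
This is the mirror image of $p$ in the hyperplane $\{x : \psi(p) + \nab \psi(p) \cdot (x - p) = 0\}$. Two examples explain its relevance. For the ball defined by $\psi(z) = |z|^2 - r^2$ it gives $p^* = r^2 p / |p|^2$, which is exactly the image point in the classical formula for the Green function.

\medskip

\no The second example is a half space $\cH = \{\ell < 0\}$, where $\ell(w) = a \cdot w - 1$ and $a \ne 0$. Here (\ref{star}) is the reflection in $\pa \cH$, which will be denoted by $\hat w$. The regular part of the Green function of $\cH$ and its Robin function are
\begin{equation}\label{half}
H_{\cH}(v, w) = -|v - \hat w|^{-2n+2}, \qquad \La_{\cH}(w) = H_{\cH}(w, w), \qquad \text{where } \ \hat w = w - \frac{2 \ell(w)}{|a|^2} \, a.
\end{equation}

For $A, B \in \mbf N^n$ write $D^{A \ov B} = \pa^{|A| + |B|} / \pa z^A \pa \ov z^B$. A local defining function for $D$ at $z_0 \in \pa D$ is a real valued function $\psi$ on a neighbourhood $U$ of $z_0$ with $U \cap D = \{\psi < 0\}$, $U \cap \pa D = \{\psi = 0\}$ and $\nab \psi(z_0) \ne 0$. The following is the main theorem of Borah and Verma \cite[Theorem 1.1]{BV}, with an error term added.

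\begin{thm}\label{main}
Suppose that the bounded regular domain $D \subset \mbf C^n$ has a $C^2$-smooth local defining function $\psi$ at $z_0 \in \pa D$, and put
\[
\cH = \Big\{ w \in \mbf C^n : 2 \Re \sum_{\al = 1}^n \frac{\pa \psi}{\pa z_{\al}}(z_0) \, w_{\al} - 1 < 0 \Big\}.
\]
Let $A, B \in \mbf N^n$ and $k = |A| + |B|$. Then, as $z \ra z_0$ in $D$,
\[
(-1)^k \, \psi(z)^{2n - 2 + k} \, D^{A \ov B} \La(z) = D^{A \ov B} \La_{\cH}(0) + O\big(|z - z_0|\big).
\]
\end{thm}

\no The approach to $z_0$ is unrestricted, and nothing beyond regularity is asked of the rest of $\pa D$. For the potential of the $\La$-metric this gives the next statement, whose cases $k = 2, 3, 4$ contain Lemma 5.2 of \cite{BV}.

\begin{cor}\label{metric}
In the situation of Theorem \ref{main}, let $b_{\al} = \pa \psi / \pa z_{\al}(z_0)$. If $k \ge 1$, then
\[
\big(-\psi(z)\big)^k \, D^{A \ov B} \log(-\La)(z) \ra (2n - 2) \, (k - 1)! \; b^A \, \ov b^{B}
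\]
as $z \ra z_0$ in $D$.
\end{cor}

Derivatives of order at most three were treated in \cite{LY} for smoothly bounded domains, by variation of domains. The proof in \cite{BV} dilates $D$ about $z$ by the factor $-1/\psi(z)$, as in \cite{LY}, and shows that the Green functions of the dilated domains converge. For this it localises by means of harmonic measure, extracts a convergent subsequence, identifies the limit using barriers built from the Kelvin transform, and then makes the convergence uniform in the pole. Borah \cite{B} extended the result to varying domains, relying on the stability results of \cite{BV}. The dilation is retained below, but a single explicit inequality, Proposition \ref{key}, replaces those four steps.

\medskip

Comparing $H(\cdot, p)$ with the potential of a reflected pole is a familiar idea in the study of critical elliptic equations, where $\La$ and its gradient are needed near the boundary; see Rey \cite{R} and the survey of Bandle and Flucher \cite{BF}. The results closest to Proposition \ref{key} are Lemma A.1 of Ackermann, Clapp and Pistoia \cite{ACP} and Lemma A.1 of Bartsch, D'Aprile and Pistoia \cite{BDP}, and the proposition should be regarded as a variant of these. A planar estimate of the same kind, due to Gustafsson and Sebbar \cite{GS}, is used together with the joint harmonicity of $H$ in the one dimensional version of Theorem \ref{main} in \cite{BHV}.

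\medskip

In these three estimates the pole is reflected through its nearest boundary point. That requires a tubular neighbourhood and a comparison of $\pa D$ with its tangent plane, and to reach Theorem \ref{main} one would still have to localise and to convert distances and normals into $\psi$ and $\nab \psi$. The simplification here comes from using (\ref{star}) instead. With this choice $|\z - p^*|^2 - |\z - p|^2$ is \emph{exactly} a multiple of the Taylor remainder of $\psi$ at $p$, for every $\z \in \pa D$. No geometry of $\pa D$ enters the proof, and localisation amounts to multiplying $\psi$ by a cut-off function.

\section{Properties of the Green function}

\no Apart from the maximum principle and the mean value property, two textbook facts will be used. One is the symmetry $G(z, p) = G(p, z)$, for which see \cite[Chapter 4]{AG}. The other is the interior estimate \cite[Theorem 2.10]{GT}: if $u$ is harmonic on the ball $B(0, r) \subset \mbf R^N$, then for every multi-index $\gamma$,
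\begin{equation}\label{interior}
|\pa^{\gamma} u(0)| \le C(N, \gamma) \, r^{-|\gamma|} \sup_{B(0, r)} |u|.
\end{equation}
It will be applied with $N = 4n$, which the following well known observation permits.

\begin{lem}\label{joint}
$H$ is harmonic on $D \times D$, and $H_{\cH}$ is harmonic on $\cH \times \cH$.
\end{lem}

\begin{proof}
By symmetry, $H$ is harmonic in each variable separately. By (\ref{bv}) and the maximum principle, $H(\cdot, q) \ra H(\cdot, p)$ uniformly on $D$ as $q \ra p$, so $H$ is continuous on $D \times D$. The mean value property in each variable shows that $H$ is locally equal to its convolution with $\phi(z) \phi(p)$, where $\phi$ is a radial mollifier with small support. Thus $H$ is smooth, and $(\Delta_z + \Delta_p) H = 0$. The second claim is clear from (\ref{half}) since $w \mapsto \hat w$ is a euclidean isometry.
\end{proof}

\section{Boundary behaviour of $\La$}

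\no Multiply $\psi$ by a non-negative function in $C_c^{\infty}(U)$ that equals $1$ near $z_0$, and extend the product by zero. This has no effect on Theorem \ref{main}, so the product will again be called $\psi$. Now $\psi \in C^2_c(\mbf C^n)$ and
\begin{equation}\label{signs}
\psi = 0 \ \text{ on all of } \pa D, \qquad \{\psi < 0\} \subset D, \qquad \{\psi > 0\} \cap \ov D = \emptyset.
\end{equation}
By Taylor's formula there is a constant $M$ such that
\begin{equation}\label{taylor}
\big| \psi(x) - \psi(p) - \nab \psi(p) \cdot (x - p) \big| \le M |x - p|^2 \qquad \text{for all } x, p \in \mbf C^n.
\end{equation}

\begin{prop}\label{key}
Suppose that $\psi(p) < 0$, $\nab \psi(p) \ne 0$ and $\ep = \ep(p) := 4 M |\psi(p)| / |\nab \psi(p)|^2 < 1$. Then for all $x \in \ov D$,
\begin{equation}\label{sandwich}
\frac{(1 - \ep)^{n-1}}{|x - p^*|^{2n-2}} \le -H(x, p) \le \frac{(1 + \ep)^{n-1}}{|x - p^*|^{2n-2}}.
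\end{equation}
\end{prop}

\begin{proof}
From (\ref{star}) we have $\nab \psi(p) \cdot (p^* - p) = -2\psi(p)$ and $M |p^* - p|^2 = \ep |\psi(p)|$. Taking $x = p^*$ in (\ref{taylor}) therefore gives $\psi(p^*) \ge (1 - \ep) |\psi(p)| > 0$. Hence $p^* \notin \ov D$, and all three terms in (\ref{sandwich}) are harmonic on $D$ and continuous on $\ov D$.

\medskip

For $\z \in \pa D$, expanding the square gives
\[
|\z - p^*|^2 - |\z - p|^2 = \frac{4 \psi(p)}{|\nab \psi(p)|^2} \Big( \psi(p) + \nab \psi(p) \cdot (\z - p) \Big).
\]
Since $\psi(\z) = 0$, the right side has modulus at most $\ep |\z - p|^2$ by (\ref{taylor}). Thus
\[
1 - \ep \le \frac{|\z - p^*|^2}{|\z - p|^2} \le 1 + \ep.
\]
Raised to the power $n - 1$, this is (\ref{sandwich}) on $\pa D$ in view of (\ref{bv}). The maximum principle extends it to $D$.
\end{proof}

\no {\it Proof of Theorem \ref{main}:} Let $a = \nab \psi(z_0)$ and $\ell(w) = a \cdot w - 1$, so that $\cH = \{\ell < 0\}$. Let $W$ be the ball of radius $1/(2|a|)$ about the origin; on it $\ell \le -1/2$. For $z \in D$ near $z_0$, put $\eta = |z - z_0|$ and $t = -\psi(z)$, and note that $0 < t = O(\eta)$. All the error terms below are uniform in $v, w \in W$.

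\medskip

For $p = z + tw$, Taylor's formula at $z$ and the Lipschitz continuity of $\nab \psi$ give
\begin{equation}\label{scaled}
\psi(p)/t = \ell(w) + O(\eta), \qquad \nab \psi(p) = a + O(\eta).
\end{equation}
So for small $\eta$ we have $\psi(p) < 0$, whence $z + tW \subset D$. Moreover $\ep(p) = O(\eta)$, and a comparison of (\ref{star}) with (\ref{half}) shows that
\[
(p^* - z)/t = \hat w + O(\eta).
\]
Also $|v - \hat w| \ge 1/|a|$, because $\ell(v) \le -1/2$ while $\ell(\hat w) = -\ell(w) \ge 1/2$. Proposition \ref{key} with $x = z + tv$ now yields
\[
t^{2n-2} H(z + tv, z + tw) = -\big(1 + O(\eta)\big) \, \big| v - (p^* - z)/t \big|^{-2n+2} = H_{\cH}(v, w) + O(\eta).
\]
In other words, the function
\[
u_z(v, w) = t^{2n-2} H(z + tv, z + tw) - H_{\cH}(v, w)
\]
is $O(\eta)$ on the fixed set $W \times W$. It is harmonic there by Lemma \ref{joint}, so by (\ref{interior}) each of its derivatives at the origin is $O(\eta)$. By the chain rule, the same is true of $u_z(w, w) = t^{2n-2} \La(z + tw) - \La_{\cH}(w)$. That is,
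\[
t^{2n - 2 + k} \, D^{A \ov B} \La(z) - D^{A \ov B} \La_{\cH}(0) = O(\eta),
\]
which is the theorem since $t^{2n - 2 + k} = (-1)^k \psi(z)^{2n - 2 + k}$. \qed

\medskip

\no {\it Proof of Corollary \ref{metric}:} By the theorem, every derivative of $w \mapsto t^{2n-2} \La(z + tw)$ at $0$ tends to the corresponding derivative of $\La_{\cH}$, and $\La_{\cH}(0) < 0$. For $k \ge 1$ the chain rule then gives $t^k D^{A \ov B} \log(-\La)(z) \ra D^{A \ov B} \log(-\La_{\cH})(0)$. The limit has the stated value because, by (\ref{half}),
\[
\La_{\cH}(w) = -|b|^{2n-2} \Big( 1 - 2 \Re \sum_{\al = 1}^n b_{\al} w_{\al} \Big)^{-2n+2}. \qed
\]

\section{Concluding remarks}

\no The two extensions that follow come from the same proof and are not needed for it.

\medskip

First, the convergence in Theorem \ref{main} persists when $\psi$ is only $C^1$-smooth. After the cut-off, let $L = \max |\nab \psi|$ and let $\om$ be the modulus of continuity of $\nab \psi$. The left side of (\ref{taylor}) is then at most $\om(|x - p|) \, |x - p|$. The proof of Proposition \ref{key} uses (\ref{taylor}) only for $x = p^*$ and $x \in \pa D$, and all these points satisfy $|x - p| \ge \delta := |\psi(p)| / L$. As $\om$ is increasing and subadditive, $\om(s) \le 2 s \, \om(\delta)/\delta$ for $s \ge \delta$. The proposition therefore holds with $M$ replaced by $2\om(\delta)/\delta$, that is, with $\ep(p) = 8 L \, \om(\delta) / |\nab \psi(p)|^2$. This tends to $0$ as $p \ra z_0$. Since (\ref{scaled}) holds with $o(1)$ in place of $O(\eta)$, so does the rest of the argument.

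\medskip

Second, the domain may be allowed to vary, since it enters Proposition \ref{key} only through $\psi$ and $M$. Let $D_j$ be bounded regular domains with local defining functions $\psi_j$ on $U$ that converge to $\psi$ in $C^2(U)$, and let $z_j \in D_j$ tend to $z_0$. One cut-off function and one constant $M$ serve for all large $j$. The proof of Theorem \ref{main} then applies with $t = -\psi_j(z_j)$ and $\eta = t + |\nab \psi_j(z_j) - a| \ra 0$. This recovers Theorem 1.2 of \cite{B}.

\medskip

Finally, the results of \cite{BV} and \cite{B} on the tangential size and the curvature of the $\La$-metric need lower order terms that Theorem \ref{main} does not supply. Those papers obtain them from the $C^2$-smoothness of $\La \psi^{2n-2}$ up to the boundary, proved in \cite{LY}, and they are not reproved here.

\begin{thebibliography}{99}

\bibitem{ACP} N. Ackermann, M. Clapp and A. Pistoia, \emph{Boundary clustered layers near the higher critical exponents}, J. Differential Equations \textbf{254} (2013); arXiv:1211.2364.

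\bibitem{AG} D. H. Armitage and S. J. Gardiner, \emph{Classical Potential Theory}, Springer, London, 2001.

\bibitem{BF} C. Bandle and M. Flucher, \emph{Harmonic radius and concentration of energy; hyperbolic radius and Liouville's equations $\Delta U = e^U$ and $\Delta U = U^{(n+2)/(n-2)}$}, SIAM Rev. \textbf{38} (1996), 191--238.

\bibitem{BDP} T. Bartsch, T. D'Aprile and A. Pistoia, \emph{Multi-bubble nodal solutions for slightly subcritical elliptic problems in domains with symmetries}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{30} (2013); arXiv:1208.5892.

\bibitem{B} D. Borah, \emph{Remarks on the metric induced by the Robin function II}, Michigan Math. J. \textbf{62} (2013); arXiv:1207.0371.

\bibitem{BHV} D. Borah, P. Haridas and K. Verma, \emph{Comments on the Green's function of a planar domain}, arXiv:1605.04397.

\bibitem{BV} D. Borah and K. Verma, \emph{Remarks on the metric induced by the Robin function}, Indiana Univ. Math. J. \textbf{60} (2011); arXiv:1001.5101.

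\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, Berlin, 1983.

\bibitem{GS} B. Gustafsson and A. Sebbar, \emph{Critical points of Green's function and geometric function theory}, Indiana Univ. Math. J. \textbf{61} (2012), 939--1017.

\bibitem{LY} N. Levenberg and H. Yamaguchi, \emph{The metric induced by the Robin function}, Mem. Amer. Math. Soc. \textbf{92} (1991), no. 448.

\bibitem{R} O. Rey, \emph{The role of the Green's function in a nonlinear elliptic equation involving the critical Sobolev exponent}, J. Funct. Anal. \textbf{89} (1990), 1--52.

\bibitem{Y} H. Yamaguchi, \emph{Variations of pseudoconvex domains over $\mbf C^n$}, Michigan Math. J. \textbf{36} (1989), 415--457.

\end{thebibliography}

\end{document}
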